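\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\cut}{cut}

\begin{document}

\title{A short proof of systolic almost-rigidity modulo 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alpert, Balitskiy and Guth proved that on a closed triangulated $n$-manifold with $V$ top-dimensional simplices, the product of the mod~$2$ systoles of dimensions $1$ and $n-1$, when finite, is at most $c(n,\eps)V^{1+\eps}$. We give a one-page proof, with the better bound $3V(1+\ln V)$. It consists of a classical ball-growing argument in a graph with $V$ edges, followed by the formula for the cap product. The method also covers simplicial complexes and Riemannian manifolds.
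\end{abstract}

\maketitle

\section{Results}
\label{sec:intro}

Throughout, homology and cohomology have coefficients in $\Z/2$. For a finite $n$-dimensional simplicial complex $M$, we write $\Vol(M)$ for the number of its $n$-simplices. The \emph{systole} $\sys_k(M)$ is the least number of simplices in a simplicial $k$-cycle that is not a boundary.

On a closed manifold with $H_1(M)\ne0$, Loewner's inequality for the torus suggests a bound of the form
\begin{equation*}
\label{eq:sys}
\sys_1(M)\cdot\sys_{n-1}(M)\le c_n\Vol(M). \tag{$\star$}
\end{equation*}
Failure of such bounds is called \emph{systolic freedom}; Gromov found it first for integer coefficients~\cite{Gro96}. Modulo~$2$, Freedman~\cite{Fre99,FML02} constructed manifolds violating~\eqref{eq:sys} by a factor of order $\sqrt{\ln\Vol(M)}$. For other pairs of complementary dimensions the violation can be a power of the volume~\cite{FH21}. Alpert, Balitskiy and Guth~\cite[Theorem~1]{ABG} showed that this cannot happen for the pair $(1,n-1)$: the left side of~\eqref{eq:sys} is at most $c(n,\eps)\Vol(M)^{1+\eps}$ for every $\eps>0$. We give a simpler proof of their theorem, in the following stronger form.

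\begin{theorem}
\label{thm:manifold}
Let $M$ be a closed triangulated $n$-manifold with $H_1(M)\neq0$, and let $V=\Vol(M)$. Then
\[
\sys_1(M)\cdot\sys_{n-1}(M)\le 3V(1+\ln V).
\]
\end{theorem}

For $0<\eps\le1$ we have $V^\eps\ge1+\eps\ln V\ge\eps(1+\ln V)$. So the theorem of~\cite{ABG} follows, with $c(n,\eps)=3/\min(\eps,1)$. As in that paper, vertex degrees are unrestricted. A bound $V\operatorname{polylog}V$ is suggested in~\cite[Remark~12]{ABG}, where it is noted to be out of reach of the proof given there.

\subsection*{The discrete setting}
The main estimate of~\cite{ABG} concerns a single cohomology class on an arbitrary complex, and we recover it too. Let $\alpha\in H^1(M)$ and $\gamma\in H^p(M)$ be non-zero. We use the following notation from that paper.
\begin{itemize}
\item $\sys^\alpha(M)$ is the least number of edges in a $1$-cycle on which $\alpha$ is non-zero. Such a cycle is said to be \emph{detected} by $\alpha$.
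\item A subcomplex $H$ of dimension at most $n-p$ \emph{cuts} $\gamma$ if $\gamma$ restricts to zero on the open set $M\setminus H$. The least number of $(n-p)$-simplices in such an $H$ is $\cut^\gamma(M)$.
\item If $M$ is a closed manifold, $\gamma^*\in H_{n-p}(M)$ is the Poincar\'e dual of $\gamma$, and $\sys_{\gamma^*}(M)$ is the least number of simplices in a cycle representing it.
\end{itemize}

\begin{theorem}
\label{thm:complex}
Let $M$ be a finite $n$-dimensional simplicial complex, let $V=\Vol(M)$, and let $\alpha\in H^1(M)$ be non-zero. Then
\[
\sys^\alpha(M)\cdot\cut^\alpha(M)\le3V(1+\ln V).
\]
If $M$ is a closed manifold, the same holds with $\sys_{\alpha^*}(M)$ in place of $\cut^\alpha(M)$.
\end{theorem}

This contains~\cite[Theorem~2]{ABG}. The order $V\ln V$ is optimal here, even for manifolds (Example~\ref{ex:sharp}). For Theorem~\ref{thm:manifold} we do not close the gap between $\ln V$ and Freedman's $\sqrt{\ln V}$.

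\subsection*{The continuous setting}
On a Riemannian manifold, systoles are defined as infima of volumes of piecewise smooth cycles.

\begin{theorem}
\label{thm:riemannian}
Let $M$ be a closed Riemannian $n$-manifold of volume $V$ with $H_1(M)\neq0$. Suppose that $\sys_1(M)\ge2$ and that all balls of radius $1/4$ have volume at least $v>0$. Then
\[
\sys_1(M)\cdot\sys_{n-1}(M)\le32\,V\ln(1+V/v).
\]
\end{theorem}

If the sectional curvatures lie in $[-1,1]$ and the injectivity radius is at least $1$, then the hypotheses hold with $v=v(n)$, by volume comparison. Thus Theorem~\ref{thm:riemannian} implies the Riemannian statements~\cite[Theorems~3 and~4]{ABG}. The second of these also assumes an upper bound on the volumes of unit balls. Dropping that assumption answers the second half of~\cite[Question~6]{ABG}; for the first half see Remark~\ref{rem:collapse}.

\subsection*{Structure of the paper}
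Section~\ref{sec:proof} proves Theorems~\ref{thm:manifold} and~\ref{thm:complex}. Section~\ref{sec:generalize} treats several classes at once, and then Riemannian manifolds.

The proof in~\cite{ABG} follows the minimal hypersurface method of~\cite{Gut10,Pap20}. It takes a smallest cutting complex, compares it with spheres by cut-and-paste, finds good balls by an analysis over many scales, and passes to a Vitali subcover. A further lemma shows that the minimizer is a cycle. We need none of these steps. The cap product $[M]\frown a$ reads a $1$-cocycle $a$ on only \emph{one edge of each $n$-simplex}, so the whole problem takes place in a graph with $V$ edges.

The graph argument, Lemma~\ref{lem:ball}, is not new. It is the ball-growing method of Awerbuch~\cite{Awe85}, Leighton and Rao~\cite{LR99}, and Garg, Vazirani and Yannakakis~\cite{GVY96}. Its conclusion is a signed version of the fact that graphs without short odd cycles are nearly bipartite~\cite{BESS78,GKL97,HR18}. Related graph partitions were recently combined with minimal separators by Zhang~\cite{Zha26} to bound simplicial volume. Our contribution is the reduction of the systolic problem to this lemma, which we prove in full.

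\section{Proofs in the discrete case}
\label{sec:proof}

Graphs may have parallel edges. For a $\Z/2$-valued function $f$ on vertices, $\delta f$ takes the value $f(y)+f(z)$ on an edge joining $y$ to $z$.

\begin{lemma}[Ball growing]
\label{lem:ball}
Let $V\ge1$ and $R\ge2$ be integers, and put $\lambda=3(1+\ln V)/R$. Let $\Gamma$ be a finite graph with $m\le V$ edges. Let $a$ be a $\Z/2$-valued function on the edges that sums to zero along every closed walk of length less than $R$. Then for some function $f$ on the vertices, $a+\delta f$ is non-zero on at most $\lambda m$ edges.
\end{lemma}

\begin{proof}
We induct on the number of vertices, with $V$ and $R$ fixed; the empty graph is trivial. Pick a vertex $x$. Let $B_r$ be the set of vertices within distance $r$ of $x$, and let $e_r$ be the number of edges with at least one end in $B_r$. Put $e_{-1}=0$ and $k=\lfloor R/2\rfloor\ge R/3$. Some $r\in\{0,\dots,k-1\}$ satisfies
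\[
e_r-e_{r-1}\le\lambda e_r,
\]
for otherwise these $e_r$ are all positive and
\[
k\lambda<\sum_{r=0}^{k-1}\frac{e_r-e_{r-1}}{e_r}\le1+\frac12+\dots+\frac1V\le1+\ln V\le k\lambda.
\]
Fix this $r$. For $y\in B_r$, let $f(y)$ be the sum of $a$ along a chosen shortest path from $x$ to $y$. On the other vertices, define $f$ by applying the induction hypothesis to the graph $\Gamma-B_r$, which has $m-e_r$ edges. There are three kinds of edges.
\begin{itemize}
\item On an edge with both ends in $B_r$, the value of $a+\delta f$ is the sum of $a$ along a closed walk of length at most $2r+1<R$. So it is zero.
\item An edge with exactly one end in $B_r$ has no end in $B_{r-1}$. So there are at most $e_r-e_{r-1}\le\lambda e_r$ such edges.
\item Among the edges with no end in $B_r$, at most $\lambda(m-e_r)$ have $a+\delta f\ne0$.
\end{itemize}
The total is at most $\lambda m$.
\end{proof}

From now on we fix a linear order on the vertices of $M$, and write each $n$-simplex as $\sigma=[\sigma_0,\dots,\sigma_n]$ with its vertices in increasing order.

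\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
Take a non-zero class $\alpha\in H^1(M)$ and a simplicial cocycle $a$ representing it. Put $R=\sys^\alpha(M)\ge3$. Let $\Gamma$ be the graph on the vertices of $M$ that has one copy of the edge $[\sigma_0,\sigma_1]$ for each $n$-simplex $\sigma$. It has $V$ edges. A closed walk in $\Gamma$ of length less than $R$ gives a $1$-cycle in $M$ with fewer than $R$ edges, so $a$ sums to zero along it. Lemma~\ref{lem:ball} therefore gives a cocycle $b=a+\delta f$ on $M$, still representing $\alpha$, with
\begin{equation}
\label{eq:sparse}
\#\{\sigma : b[\sigma_0,\sigma_1]\neq0\}\le\frac{3V(1+\ln V)}{R}.
\end{equation}

The fundamental class $[M]$ is the sum of all $n$-simplices. By the definition of the cap product, $\alpha^*=[M]\frown\alpha$ is represented by the cycle
\[
\sum_\sigma b[\sigma_0,\sigma_1]\cdot[\sigma_1,\dots,\sigma_n],
\]
whose number of simplices is at most the left side of~\eqref{eq:sparse}. Hence
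\[
\sys^\alpha(M)\cdot\sys_{\alpha^*}(M)\le3V(1+\ln V).
\]
By Poincar\'e duality~\cite[Theorem~3.30]{Hat02}, $\alpha^*\ne0$. So $\sys_{n-1}(M)\le\sys_{\alpha^*}(M)$, and clearly $\sys_1(M)\le\sys^\alpha(M)$.
\end{proof}

On a general complex, the same faces $[\sigma_1,\dots,\sigma_n]$ cut $\alpha$ once the $(n-2)$-skeleton is added. We check this in every degree, for use in Section~\ref{sec:generalize}.

\begin{lemma}[Back faces cut]
\label{lem:cut}
Let $M$ be a finite $n$-dimensional complex, and let $c$ be a simplicial cocycle representing a non-zero class $\gamma\in H^p(M)$. Then $\cut^\gamma(M)$ is at most the number of $n$-simplices $\sigma$ with $c[\sigma_0,\dots,\sigma_p]\ne0$.
\end{lemma}

\begin{proof}
Let $H$ be the union of the $(n-p-1)$-skeleton and the faces $[\sigma_p,\dots,\sigma_n]$ of these $n$-simplices. In the barycentric subdivision $M'$, let $L$ be the full subcomplex on the barycenters of the simplices not in $H$. Then $M\setminus H$ deformation retracts onto $L$. Sending the barycenter of each simplex to its first vertex defines a simplicial map $g\colon M'\to M$ homotopic to the identity. It suffices to show that the cochain $g^*c$ vanishes on $L$.

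A $p$-simplex of $L$ is a flag of $p+1$ simplices not in $H$. Their dimensions must be $n,n-1,\dots,n-p$, so the flag starts at an $n$-simplex $\sigma$ and drops one vertex at each step. Its image under $g$ is degenerate unless each step drops the first remaining vertex. In that case the image is $[\sigma_0,\dots,\sigma_p]$, and the flag ends at $[\sigma_p,\dots,\sigma_n]$. This last face is not in $H$, so $c[\sigma_0,\dots,\sigma_p]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
The derivation of~\eqref{eq:sparse} is valid for any finite complex. Apply Lemma~\ref{lem:cut} to $c=b$. The statement about $\sys_{\alpha^*}(M)$ was proved along with Theorem~\ref{thm:manifold}.
\end{proof}

\begin{example}
\label{ex:sharp}
We show that the logarithm in Theorem~\ref{thm:complex} is needed for closed manifolds of each dimension $n\ge2$. There are arbitrarily large connected $3$-regular graphs $G$ whose girth is at least a constant times $\ln m$, where $m$ is the number of vertices~\cite{ES63}. The group $H^1(G)$ has $2^{m/2+1}$ elements. For a small absolute constant $\eta>0$, there are fewer than $2^{m/2}$ sets of at most $\eta m$ edges. So some $\beta\in H^1(G)$ has no representative supported on $\eta m$ edges or fewer.

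Fix a triangulated $n$-sphere with three disjoint $n$-simplices, and remove their interiors. Take one copy of this block for each vertex of $G$, and glue boundary spheres as the edges of $G$ prescribe. The result is a closed manifold $M$ with $V=\Vol(M)$ proportional to $m$. Choose a map $\pi\colon M\to G$ that sends the glued spheres to the midpoints of edges, and each block into the tripod around its vertex. Put $\alpha=\pi^*\beta$. Every loop in $G$ lifts to $M$ up to homotopy, so $\alpha\neq0$. A loop with $\ell$ edges in $M$ projects, up to homotopy, to a closed walk of length at most $\ell$. So $\sys^\alpha(M)$ is at least the girth of $G$.

Let $H$ be a complex cutting $\alpha$, or a cycle representing $\alpha^*$. In both cases $\alpha$ detects no loop that misses $H$. If $H$ has $t$ simplices of dimension $n-1$, then at most $2t$ blocks contain one of them. A cycle in $G$ avoiding the corresponding vertices lifts to $M\setminus H$, through the interiors of $n$- and $(n-1)$-simplices, so $\beta$ vanishes on it. Thus $\beta$ has a representative supported on the at most $6t$ edges at those vertices, and $t>\eta m/6$. Both products in Theorem~\ref{thm:complex} are therefore at least $c_nV\ln V$ for some $c_n>0$.
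\end{example}

\section{Generalizations}
\label{sec:generalize}

Using $p$ consecutive edges of each simplex gives a logarithmic form of~\cite[Theorem~15]{ABG}.

\begin{theorem}
\label{thm:product}
Let $M$ be a finite $n$-dimensional complex with $V=\Vol(M)$. Suppose that $\alpha_1,\dots,\alpha_p\in H^1(M)$ and $\gamma=\alpha_1\smile\dots\smile\alpha_p\ne0$. Then
\[
\sys^{\alpha_1}(M)\cdots\sys^{\alpha_p}(M)\cdot\cut^\gamma(M)\le3^pV(1+\ln V)^p.
\]
If $M$ is a closed manifold, the same holds with $\sys_{\gamma^*}(M)$ in place of $\cut^\gamma(M)$.
\end{theorem}

\begin{proof}
Let $F_0$ be the set of all $n$-simplices. For $i=1,\dots,p$ in turn, apply Lemma~\ref{lem:ball} to the graph with one edge $[\sigma_{i-1},\sigma_i]$ for each $\sigma\in F_{i-1}$. We get a cocycle $b_i$ representing $\alpha_i$ such that the set $F_i=\{\sigma\in F_{i-1}: b_i[\sigma_{i-1},\sigma_i]\ne0\}$ satisfies
\[
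\#F_i\le\frac{3(1+\ln V)}{\sys^{\alpha_i}(M)}\,\#F_{i-1}.
\]
The cocycle $c=b_1\smile\dots\smile b_p$ is non-zero on $[\sigma_0,\dots,\sigma_p]$ exactly when $\sigma\in F_p$. So $\cut^\gamma(M)\le\#F_p$ by Lemma~\ref{lem:cut}. On a manifold, $\gamma^*$ is represented by $[M]\frown c=\sum_{\sigma\in F_p}[\sigma_p,\dots,\sigma_n]$.
\end{proof}

We turn to Riemannian manifolds, where $\sys^\alpha$ and $\sys_{\alpha^*}$ are infima of lengths and areas. (We do not treat the version of Theorem~\ref{thm:product} for Riemannian polyhedra,~\cite[Theorem~16]{ABG}.) The proof is ball growing again. Since balls may now have tiny volume, we add a fixed amount to each of them, a device taken from~\cite{GVY96}.

\begin{theorem}
\label{thm:cover}
Let $M$ be a closed Riemannian $n$-manifold of volume $V$. Let $\alpha\in H^1(M)$ be non-zero, and put $R=\sys^\alpha(M)$. If $M$ is covered by $N$ open balls $B(x_i,R/4)$, then
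\[
\sys^\alpha(M)\cdot\sys_{\alpha^*}(M)\le32\,V\ln(N+1).
\]
\end{theorem}

\begin{proof}
Fix a smooth triangulation of $M$. Choose piecewise linear functions $f_i$ with $|\nabla f_i|\le2$ that differ from $\min(d(x_i,\cdot),R)$ by less than $R/16$. They exist because a Lipschitz function can be uniformly approximated by smooth ones with almost the same Lipschitz constant~\cite{GW79}, and a smooth function can be $C^1$-approximated by its linear interpolation on a suitable subdivision~\cite[\S9]{Mun66}. For $r$ in the interval $I=(5R/16,7R/16)$ we have
\[
B(x_i,R/4)\subset\{f_i<r\}\subset B(x_i,R/2).
\]
The class $\alpha$ vanishes on the open ball $B(x_i,R/2)$. Indeed, cutting a loop in this ball into short arcs and joining their ends to $x_i$ writes it as a sum of loops shorter than $R$.

We choose $r_1,\dots,r_N\in I$ in turn. Let $K_i$ be the set where $f_j\ge r_j$ for all $j<i$, and put
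\[
w_i(r)=V/N+\Vol(K_i\cap\{f_i<r\}).
\]
This function is non-decreasing with values in $[V/N,\,V/N+V]$, so $\int_Iw_i'/w_i\le\ln(N+1)$. The co-area formula gives $\Area(K_i\cap\{f_i=r\})\le2w_i'(r)$ for almost every $r$. As $I$ has length $R/8$, we can choose $r_i\in I$, different from the values of $f_i$ at vertices, so that $H_i=K_i\cap\{f_i=r_i\}$ satisfies
\[
\Area(H_i)\le\frac{16\ln(N+1)}{R}\,w_i(r_i).
\]
The sets $U_i=K_i\cap\{f_i<r_i\}$ partition $M$, so $\sum_iw_i(r_i)=2V$. Hence the polyhedron $H=\bigcup_iH_i$ has area at most $32V\ln(N+1)/R$.

The set $U_i\setminus H$ is given by the strict inequalities $f_i<r_i$ and $f_j>r_j$ for $j<i$. So these sets are disjoint and open, and $\alpha$ vanishes on their union $M\setminus H$. Subdivide $M$ to make $H$ a subcomplex, and represent $\alpha$ by a cocycle on the dual cell decomposition. After adding a coboundary, the cocycle vanishes on all dual edges that miss $H$. The $(n-1)$-simplices dual to its support then form a cycle that represents $\alpha^*$ and lies in $H$.
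\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:riemannian}]
Take any non-zero $\alpha\in H^1(M)$, so that $R=\sys^\alpha(M)\ge\sys_1(M)\ge2$. A maximal family of disjoint open balls of radius $1/4$ has $N\le V/v$ members. The concentric balls of radius $R/4\ge1/2$ cover $M$. Apply Theorem~\ref{thm:cover}.
\end{proof}

\begin{remark}
\label{rem:collapse}
For $n\ge5$, the condition $\sys_1\ge2$ alone does not give almost-rigidity. Freedman~\cite{Fre99} constructed closed Riemannian $3$-manifolds $X$ with $H_1(X)\neq0$ and with $\sys_1(X)\sys_2(X)/\Vol(X)$ arbitrarily large. This ratio is scale-invariant, so we may assume $\sys_1(X)=2$. Let $M=X\times S$, where $S$ is a round $(n-3)$-sphere. Then $\sys_1(M)=2$. By the K\"unneth formula, a non-trivial $(n-1)$-cycle in $M$ meets almost every fiber $X\times\{s\}$ in a non-trivial $2$-cycle. The co-area formula then gives $\sys_{n-1}(M)\ge\sys_2(X)\Vol(S)$. So the ratio $\sys_1(M)\sys_{n-1}(M)/\Vol(M)$ is at least the corresponding ratio for $X$, while the radius of $S$ can be chosen to give $\Vol(M)$ any prescribed value.
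\end{remark}

\end{document}
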